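\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}

\title{The commonality of apices beyond trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{common} if the random $2$-edge-colouring of a large complete graph asymptotically has the fewest monochromatic copies of it. A conjecture of Grzesik, Lee, Lidick\'y and Volec says that the $k$-apex $H^{+k}$ of a connected Sidorenko graph $H$ is always common. Chen recently proved this for trees. We prove it for every $H$ whose order is at least a fixed power of $\min\{k,\Delta(H)\}$. We also show that $H^{+k}$ is common for all large $k$ if and only if $H$ is triangle-free. Hence the conjecture has at most finitely many exceptions when either $k$ or the maximum degree is bounded. Finally, we extend Chen's theorem, for every $k$, to all Sidorenko graphs with $v(H)/2\le e(H)\le v(H)-1$.
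\end{abstract}

\section{Introduction}

By Ramsey's theorem, a monochromatic copy of a fixed graph $G$ is unavoidable when the edges of a large complete graph $K_N$ are coloured with two colours. The \emph{Ramsey multiplicity problem} asks how many copies are unavoidable. Write $v(G)$, $e(G)$ and $\Delta(G)$ for the order, size and maximum degree of $G$. A random colouring has about $2^{1-e(G)}N^{v(G)}$ labelled monochromatic copies, and $G$ is \emph{common} if every colouring has at least $(2^{1-e(G)}-o(1))N^{v(G)}$.

The triangle is common by a theorem of Goodman~\cite{G59}. Thomason~\cite{T89} found that $K_4$ is not, and Jagger, \v S\v tov\'\i\v cek and Thomason~\cite{JST96} showed that no common graph contains $K_4$.

One source of positive examples is the class of bipartite graphs with the \emph{Sidorenko property}, whose density is minimized by the random graph at every edge density. It contains forests, even cycles and complete bipartite graphs~\cite{S93}, hypercubes~\cite{H10} and grids~\cite{KLL}. According to a recent preprint~\cite{OAI}, it does not contain all bipartite graphs. Non-bipartite examples are harder to find. The first connected common graphs of unbounded chromatic number are due to Kr\'al', Volec and Wei~\cite{KVW}.

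The \emph{$k$-apex} $H^{+k}$ of a graph $H$ is the join of $H$ with an independent set of size $k$. Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV} made the following conjecture, whose case $k=1$ is a theorem of Sidorenko~\cite{S96}.

\begin{conj}\label{conj}
For every connected graph $H$ with the Sidorenko property and every $k\ge1$, the graph $H^{+k}$ is common.
\end{conj}

They verified it when $v(H)\le5$, and when $H$ is an even cycle and $k=2$. Kr\'al', Krnc and Lamaison~\cite{KKL} treated Sidorenko graphs with $e(H)=v(H)-1$ for $k\le5$. Chen~\cite{Chen} treated trees, and forests of average degree at least one, for all $k$. Our first result is a joint generalization of the last two theorems (apart from the trivial base $K_1$).

\begin{thm}\label{thm:few}
If $H$ has the Sidorenko property and $v(H)/2\le e(H)\le v(H)-1$, then $H^{+k}$ is common for every $k\ge1$.
\end{thm}

Our main result allows any larger number of edges.

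\begin{thm}\label{thm:main}
There is an absolute constant $\alpha$ with the following property. Let $k\ge1$, and let $H$ have the Sidorenko property and average degree at least one. If
\[
 v(H)\ge\min\{k,\Delta(H)\}^{\alpha},
\]
then $H^{+k}$ is common.
\end{thm}

For example, all apices of all sufficiently large even cycles, planar grids and hypercubes are common. So is every complete tripartite graph $K_{r,s,t}$ with $t\ge r^\alpha$. When $k$ is large compared with $H$, the Sidorenko property is not needed, and we obtain a characterization.

\begin{thm}\label{thm:large}
For every graph $H$, the graph $H^{+k}$ is common for all sufficiently large $k$ if and only if $H$ is triangle-free.
\end{thm}

Since triangle-free graphs have unbounded chromatic number, this also implies the theorem of~\cite{KVW} mentioned above. In a counterexample to Conjecture~\ref{conj} with $\min\{k,\Delta(H)\}$ bounded, Theorem~\ref{thm:main} bounds $v(H)$, and Theorem~\ref{thm:large} then bounds $k$.

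\begin{cor}
For every $r$, Conjecture~\ref{conj} holds for all but finitely many pairs $(H,k)$ with $\min\{k,\Delta(H)\}\le r$.
\end{cor}

Section~\ref{sec:prelim} collects the tools from graph limits and entropy. Section~\ref{sec:proofs} explains the ideas and their sources, and then proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{L12} for graphons and the homomorphism density $t(G,W)$. Throughout, $n=v(H)$, $e=e(H)$ and $D=e/n$. Logarithms are natural and $y_+=\max\{y,0\}$. Unless stated otherwise, implied constants are absolute, and $c$ is a positive absolute constant that may change between occurrences.

\subsection{Common graphs and Goodman's formula}

The Sidorenko property says that $t(H,W)\ge t(K_2,W)^e$ for all graphons $W$. Given $W$, put $U=2W-1$ and $W_\sigma=1+\sigma U$, where the \emph{colour} $\sigma\in\{1,-1\}$ is uniformly random unless specified otherwise. Then $H^{+k}$ is common if and only if
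\[
 M_k:=\E\,t(H^{+k},W_\sigma)\ge1
\]
for all $W$. By continuity it suffices to check step graphons with values in $(0,1)$. We therefore regard $U$ as a symmetric function $\Omega^2\to(-1,1)$ on a finite probability space $\Omega$. Integrals, norms and densities refer to this space, and $U$ also denotes the associated integral operator.

For $A=(z_1,\dots,z_k)$, a weight function $w$ and $\mathbf x=(x_v)_{v\in V(H)}$, let
\begin{gather*}
 w_A(x)=\prod_{i}W_\sigma(x,z_i),\qquad S(A)=\int w_A,\\
 \Lambda(\mathbf x)=\prod_{uv\in E(H)}W_\sigma(x_u,x_v),\qquad
 t(H;w)=\int\Lambda(\mathbf x)\prod_v w(x_v)\,d\mathbf x .
\end{gather*}
Then
\[
 t(H^{+k},W_\sigma)=\int t(H;w_A)\,dA=\int\Lambda(\mathbf x)S(\mathbf x)^k\,d\mathbf x .
\]
By H\"older's inequality, this quantity and $M_k$ are log-convex in $k\ge0$. Also $M_0\le2^e$. In particular, for $j\ge1$,
\begin{equation}\label{eq:convex}
 M_j\ge M_0\quad\Longrightarrow\quad M_k\ge M_j\ \text{ for all }k\ge j.
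\end{equation}

Let $\lambda$ be the operator norm of $U$ on $L^2(\Omega)$, and define
\begin{gather*}
 d(x)=\int U(x,y)\,dy,\qquad \bar d=\int d,\qquad C(x,y)=\int U(x,z)U(y,z)\,dz,\\
 \delta=\|d\|_2^2,\qquad \tau=\|C\|_2^2,\qquad \theta=\sqrt{\delta+\tau}.
\end{gather*}
We have $\delta\le\lambda^2$, $\tau\ge\lambda^4$ and $\|C(x,\cdot)\|_2\le\lambda$ for every $x$. Hence $\lambda^2\le\theta\le2\lambda$. The codegree in colour $\sigma$ is $S(x,y)=1+\kappa(x,y)$, where
\[
 \kappa(x,y)=\sigma\bigl(d(x)+d(y)\bigr)+C(x,y),\qquad \|\kappa\|_2=O(\theta).
\]
Let $P_2$ be the two-edge path. Expanding in $U$ gives Goodman's formula~\cite{G59} in the form
\begin{equation}\label{eq:goodman}
 \E\,t(K_2,W_\sigma)=1,\qquad \E\,t(P_2,W_\sigma)=1+\delta,\qquad \E\,t(K_3,W_\sigma)=1+3\delta.
\end{equation}

\subsection{The entropy method}

We measure entropy relative to the probability measures on $\Omega$ and on the colours. Thus $\ent(X)=-\E\log p(X)$, where $p$ is the density of $X$. Entropies and conditional entropies are then nonpositive. The chain rule holds, conditioning does not increase entropy, and the mutual information $I(X;Y)$ has its usual value. Gibbs' inequality reads
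\begin{equation}\label{eq:gibbs}
 \ent(X)+\E\log f(X)\le\log\int f .
\end{equation}
The gap in \eqref{eq:gibbs} is the Kullback--Leibler divergence $\KL(p\,\|\,f/\!\int\! f)$. We also use Pinsker's inequality and the standard bound
\begin{equation}\label{eq:hellinger}
 \KL(p\,\|\,q)\ge\int(\sqrt p-\sqrt q)^2 .
\end{equation}

The next lemma replaces gluing along a forest. Its proof is the known device of passing to a type class in a tensor power; see Szegedy~\cite{Sz} and Li, Lin, Liu and Zhang~\cite{LLLZ}.

\begin{lem}\label{lem:types}
Let $H$ have the Sidorenko property. Fix $\sigma$ and $w\colon\Omega\to(0,\infty)$. If the law of $(X,Y)\in\Omega^2$ is symmetric, then
\[
 \log t(H;w)\ge n\bigl(\ent(X)+\E\log w(X)\bigr)+e\bigl(\E\log W_\sigma(X,Y)-I(X;Y)\bigr).
\]
\end{lem}
\begin{proof}
By continuity, assume that the probabilities are rational, and let $N$ be a multiple of their denominators. Form a graph, possibly with loops, on the sequences in $\Omega^N$ whose empirical distribution is the law of $X$. Join two sequences if their joint empirical distribution is the law of $(X,Y)$. By Stirling's formula, the vertex set has measure $\exp(N\ent(X)+o(N))$ in $\Omega^N$, spread equally over the vertices, and the edge density is $\exp(-NI(X;Y)+o(N))$. By the Sidorenko property, the homomorphisms from $H$ to this graph have measure at least $\exp(Nn\ent(X)-NeI(X;Y)+o(N))$. On each of them, the integrand of $t(H;w)^N$ equals $\exp(Nn\E\log w(X)+Ne\E\log W_\sigma(X,Y))$. Let $N\to\infty$.
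\end{proof}

\subsection{Estimates near the random colouring}

Let $F$ be a graph with two distinguished vertices, called \emph{roots}. Call its other vertices \emph{free}. Let $t_F(x_1,x_2)$ be the integral of $\prod_{uv\in E(F)}U(x_u,x_v)$ over the free variables. The following estimates are in the style of Lov\'asz~\cite{L11}.

\begin{lem}\label{lem:rooted}
Let $F$ be $K_4$-free, with non-adjacent roots and at least one edge.
\begin{enumerate}
\item[(a)] We have $\|t_F\|_2\le\theta$. If $e(F)$ is even, then $|t(F,U)|\le\theta^2$.
\item[(b)] Suppose that two free vertices are adjacent. Then $\|t_F\|_\infty\le\lambda$, and one of the following holds: $e(F)=1$ and $t_F=\bar d$; or $\|t_F\|_2\le\lambda\theta$; or $e(F)$ is odd and $\|t_F\|_2\le\sqrt\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Integrating out a vertex $v$ of degree $i\ge1$ produces a function $d_v$ of its neighbours with $\|d_v\|_2^2=\int C^i$. This equals $\delta$ if $i=1$ and is at most $\tau$ otherwise. As $|U|\le1$, we get $\|t_F\|_2\le\theta$ whenever some free vertex is not isolated. If $e(F)$ is even, then the non-isolated vertices do not form a clique. Integrating out two non-adjacent ones and applying Cauchy--Schwarz completes~(a).

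For (b), fix all variables except the ends of an edge between free vertices. This gives $|t_F|\le\lambda$. Now discard isolated free vertices. If the free vertices do not form a clique, there are non-adjacent free vertices $v,v'$ such that $v$ has a free neighbour. The integral of $d_v^2$ over that neighbour is at most $\lambda^2$, so Cauchy--Schwarz gives $\|t_F\|_2\le\lambda\|d_{v'}\|_2\le\lambda\theta$.

Otherwise the free vertices form an edge or a triangle. If $e(F)>1$, one of them has degree at least two, so $\|t_F\|_2\le\sqrt\tau$. If $e(F)$ is even, then an odd number of edges meet the roots. Each root has degree at most two, so some root has degree one. Delete it and make its neighbour a root, obtaining $F'$. Then $\|t_F\|_2\le\lambda\|t_{F'}\|_2\le\lambda\theta$.
\end{proof}

For an integer $L\ge3$, let $\psi_L(y)=(1+y)_+^L-1-Ly$. This function is convex and nonnegative, and $\psi_L(0)=0$.

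\begin{lem}\label{lem:moments}
Let $B\ge1$ and $0\le a\le B$. Let $f=f_0+\sigma f_1$, where $f_0,f_1\colon\Omega^2\to\mathbb R$ satisfy
\[
 \|f\|_\infty\le B\lambda,\qquad \|f_0\|_2\le B\lambda\theta,\qquad \|f_1-a\bar d\|_2\le B(\sqrt\tau+\lambda\theta).
\]
If $LB^5\lambda$ is below a suitable absolute constant, then $\E\psi_L(\kappa+f)\ge cL^2\theta^2/B^2$, where the average is over $\sigma$ and $\Omega^2$.
\end{lem}
\begin{proof}
Put $y=\kappa+f$. Then $\|y\|_2^2=\|C+f_0\|_2^2+\|d(x_1)+d(x_2)+f_1\|_2^2$. Since $a\ge0$, we have $\|d(x_1)+d(x_2)+a\bar d\|_2^2\ge2\delta$. Therefore
\[
 \sqrt\tau\le\|y\|_2+B\lambda\theta,\qquad \sqrt\delta\le\|y\|_2+B(\sqrt\tau+\lambda\theta),
\]
which gives $\|y\|_2\ge c\theta/B$. Next, $\int C^3\ge0$, because it is a squared norm as in the previous proof. Thus
\[
 \E\kappa^3=\int C^3+3\int C(x_1,x_2)\bigl(d(x_1)+d(x_2)\bigr)^2\ge-12\lambda\delta .
\]
Since $\|f\|_2=O(B\theta)$, it follows that $\E y^3\ge-O(B^3\lambda\theta^2)$. It remains to average the inequality
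\[
 (1+y)_+^L\ge1+Ly+\tbinom L2y^2+\tbinom L3y^3 .
\]
It holds for $y\ge-1$ by Taylor's theorem, and for $y<-1$ because the cubic is increasing.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof ideas}

Kr\'al', Krnc and Lamaison~\cite{KKL} use the Sidorenko property in the common neighbourhood of the apices. Chen~\cite{Chen} instead samples a random triangle, resamples one vertex to obtain a book, and glues books along a tree. Lemma~\ref{lem:types} combines the two approaches and yields Theorem~\ref{thm:few}.

When $e\ge n$, one must also show that the two ends of the spine are not too strongly correlated given the apices. We add many auxiliary neighbours before resampling, and then condition on some of them. This uses the pinning argument of Montanari~\cite{M08} and Raghavendra and Tan~\cite{RT}. Its cost does not depend on $H$, so it settles colourings far from random when $H$ is large.

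Near the random colouring, the errors are of order $\theta^2$, and we find a larger gain of the same order. For dense $H$ it comes from a divergence term, and for sparse $H$ from Lemma~\ref{lem:moments}. Log-convexity then takes us from a bounded number of apices to any number. Theorem~\ref{thm:large} uses the same division into two regimes, which also underlies~\cite{KVW}. There the far regime follows from a theorem of Conlon, Fox and Wigderson~\cite{CFW}.

\subsection{Proof of Theorem~\ref{thm:few}}

In this subsection and the next, $H$ has the Sidorenko property. Consider a random triple $(\Theta,X,Y)$ whose law is symmetric in $X,Y\in\Omega$, and in which $\Theta$ determines a colour $\sigma$ and a tuple $A=(Z_1,\dots,Z_k)$. Define
\begin{align*}
 h&=\ent(\sigma,A,X,Y)+\E\log\bigl(W_\sigma(X,Y)w_A(X)w_A(Y)\bigr),\\
 b&=\ent(X\mid Y,\Theta)+\E\log\bigl(W_\sigma(X,Y)w_A(X)\bigr),\\
 \gamma&=\E\log W_\sigma(X,Y)-I(X;Y\mid\Theta).
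\end{align*}

\begin{lem}[The key inequality]\label{lem:key}
We have
\begin{equation}\label{eq:key}
 \log M_k\ge\ent(\sigma,A)+nb+(e-n)\gamma .
\end{equation}
If $\Theta=(\sigma,A)$, then the right-hand side equals each of
\begin{gather}
 (n-e)h+(2e-n)b-(n-1-e)\ent(\sigma,A),\label{eq:form1}\\
 h+(n-2)b+(e-n+1)\gamma.\label{eq:form2}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{eq:gibbs}, $\log M_k\ge\ent(\sigma,A)+\E\log t(H;w_A)$. Lemma~\ref{lem:types}, applied conditionally on $\Theta$, bounds the last term below by $n(b-\gamma)+e\gamma$. If $\Theta=(\sigma,A)$, the chain rule gives $\ent(\sigma,A)=h-2b+\gamma$, and both forms follow.
\end{proof}

Our law $p$ will always arise from a symmetric law $q$ by weighting the spine, that is, $p=q\,W_\sigma(X,Y)/\E_qW_\sigma(X,Y)$. Write $\KL_R$ for the divergence of the $p$-law of a variable $R$ from its $q$-law, and put
\[
 \mathcal D=\KL_{\sigma,X,Z_1},\qquad \iota=\log\frac{q(X,Y\mid\Theta)}{q(X\mid\Theta)\,q(Y\mid\Theta)} .
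\]
Substituting $p$ into the definition of $\gamma$ gives
\begin{equation}\label{eq:tilt}
\begin{aligned}
 \gamma&=\log\E_qW_\sigma(X,Y)+2\KL_{X,\Theta}-\KL_\Theta-\E_p\iota\\
 &\ge\log\E_qW_\sigma(X,Y)+\mathcal D-\E_p\iota,
\end{aligned}
\end{equation}
since taking marginals does not increase divergence.

We need one variant of this setting. Fix the colour, and integrate the vertices of $H$, but not the apices, against a positive probability density $\mu$. Denote the resulting count by $M_k^\mu$. Everything above remains valid if the entropy of the colour is taken relative to the point mass, and that of $X,Y$ relative to $\mu$. The following construction covers both settings. In the original one, $\mu=1$ and the colour is uniform.

Average over the colour, over $x,y$ drawn from $\mu$, and over $z\in\Omega$, to define
\begin{align*}
 \sT&=\E\,W_\sigma(x,y)W_\sigma(x,z)W_\sigma(y,z),& \sQ&=\E\,W_\sigma(x,z)W_\sigma(y,z),\\
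 \sP&=\E\,W_\sigma(x,y)W_\sigma(y,z),& \sE&=\E\,W_\sigma(y,z).
\end{align*}
Let $g(z)=\int W_\sigma(x,z)\mu(x)\,dx$, and fix $r\ge0$. Define $q$ in three steps.
\begin{enumerate}
\item Sample $(\sigma,X,Y,Z)$ with density $W_\sigma(x,z)W_\sigma(y,z)/\sQ$. Given $(\sigma,Z)$, the vertices $X,Y$ are independent and identically distributed.
\item Given $(\sigma,Z)$, take $r$ further independent copies $\Xi=(X_1,\dots,X_r)$ of $X$. Their entropy is also taken relative to $\mu$.
\item Put $Z_1=Z$. Given $(\sigma,X,Y,\Xi)$, take further independent copies $Z_2,\dots,Z_k$ of $Z$.
\end{enumerate}
Let $p$ be obtained by weighting the spine. Note that $\E_qW_\sigma(X,Y)=\sT/\sQ$. For $r=0$, this is Chen's book distribution with the colour included as a random variable. Put $\Theta_j=(\sigma,A,X_1,\dots,X_j)$ for $0\le j\le r$.

\begin{lem}\label{lem:b}
Under both $p$ and $q$,
\begin{equation}\label{eq:copies}
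 \ent(X\mid Y,\Theta_r)\ge k\ent(X\mid\sigma,Y,Z)-(k-1)\ent(X\mid\sigma,Y).
\end{equation}
For the law $p$ and any $\Theta=\Theta_j$,
\[
 b\ge\log(\sT/\sE)+(k-1)\bigl(\log(\sT/\sP)+\mathcal D'\bigr),
\]
where $\mathcal D'\ge0$, and $\mathcal D'=\mathcal D$ if $\mu=1$.
\end{lem}
\begin{proof}
Under both laws, the $Z_i$ are independent and identically distributed given $(\sigma,X,Y,\Xi)$. Hence $I(X;A\mid\sigma,Y,\Xi)\le kI(X;Z\mid\sigma,Y,\Xi)$, that is,
\[
 \ent(X\mid Y,\Theta_r)\ge k\ent(X\mid\sigma,Y,\Xi,Z)-(k-1)\ent(X\mid\sigma,Y,\Xi).
\]
Removing $\Xi$ leaves the first entropy on the right unchanged and does not decrease the second. This proves \eqref{eq:copies}.

It follows that $b\ge b_1+(k-1)(b_1-b_0)$, where, under $p$ and by \eqref{eq:gibbs},
\begin{align*}
 b_1&:=\ent(X\mid\sigma,Y,Z)+\E\log\bigl(W_\sigma(X,Y)W_\sigma(X,Z)\bigr)\\
 &\phantom{:}=\log\sT-\ent(\sigma,Y,Z)-\E\log W_\sigma(Y,Z)\ge\log(\sT/\sE),\\
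 b_0&:=\ent(X\mid\sigma,Y)+\E\log W_\sigma(X,Y)\le\E\log g(Y).
\end{align*}
Thus $b_1-b_0\ge\log(\sT/\sP)+\mathcal D'$, where $\mathcal D'$ is the divergence of the law of $(\sigma,Y,Z)$ from the density $W_\sigma(y,z)g(y)/\sP$. If $\mu=1$, the $p$-law of $(X,Y,Z)$ given $\sigma$ is fully symmetric, so $\mathcal D'=\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Work in the original setting with $r=0$. By \eqref{eq:goodman}, $\sT\ge\sP=\sQ\ge\sE=1$, so $b\ge0$. The chain rule and \eqref{eq:gibbs} give
\[
 h=k\log\sT-(k-1)\bigl(\ent(\sigma,X,Y)+\E\log W_\sigma(X,Y)\bigr)\ge0 .
\]
Since $\ent(\sigma,A)\le0$ and $n/2\le e\le n-1$, the expression \eqref{eq:form1} is nonnegative.
\end{proof}

For $k=1$ the same law has $\iota=0$, so $\gamma\ge0$ by \eqref{eq:tilt}. Then \eqref{eq:form2} gives $M_1\ge1$ also when $e\ge n$.

\subsection{Proof of Theorem~\ref{thm:main}}

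By the previous subsection, it remains to treat $k\ge2$ and $e\ge n$. We assume $e\ge n$ throughout this subsection, and begin with colourings far from random.

\begin{lem}\label{lem:far}
\begin{enumerate}
\item[(a)] If $k\ge2$ and $\theta\ge\zeta>0$, then $\log M_k\ge c(e+kn)\zeta^2-O(k^2\zeta^{-4})$.
\item[(b)] If $k\ge0$, $\mu\le4$, $0<\varepsilon\le1$ and $\lambda$ is below a suitable absolute constant, then in each colour
\[
 \log M_k^\mu\ge-O\bigl((e+kn)\lambda+e\varepsilon+k^2\varepsilon^{-2}\bigr).
\]
\end{enumerate}
\end{lem}
\begin{proof}
In (b), expanding in $U$ shows that $\sT,\sQ,\sP,\sE$ and $\langle\mu,W_\sigma\mu\rangle$ are all $1+O(\lambda)$. The case $k=0$ thus follows from the Sidorenko property, and we assume $k\ge1$.

In both parts $\sT\ge1/2$ and $1/4\le\sQ\le4$. Hence $p/q\le16$, and the density of $(\sigma,X,Y,Z)$ is at most $16$ under both laws. The $p$-density of $(\sigma,Z)$ is at most $2g^2/\sT\le8g$, so Jensen's inequality gives $\ent_p(X_i\mid\sigma,Z)\ge-\E_p\log(2/g(Z))\ge-\log16$. Entropies are nonpositive and $\log16<3$, so
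\begin{equation}\label{eq:cost}
 \ent_p(\sigma,A)\ge\ent_p(\sigma,A,X,Y,\Xi)\ge k\ent_p(\sigma,Z,X,Y,\Xi)\ge-3k(r+1).
\end{equation}

Under $q$, the variables $X,Y,X_1,\dots,X_r$ are exchangeable given $(\sigma,A)$. By the chain rule and \eqref{eq:copies},
\[
 \sum_{j=0}^rI_q(X;Y\mid\Theta_j)=I_q(X;\Xi,Y\mid\sigma,A)\le-\ent_q(X\mid Y,\Theta_r)\le3k .
\]
Choose $\Theta=\Theta_j$ with $I:=I_q(X;Y\mid\Theta)\le3k/(r+1)$. The inequality $\log u\le u-1$ bounds $\E_q(-\iota)_+$ by the total variation distance between the law of $(\Theta,X,Y)$ and its conditionally independent version. By Pinsker's inequality,
\[
 \E_p\iota\le16\,\E_q\iota_+\le16\bigl(I+\sqrt{I/2}\bigr).
\]
So for any $\varepsilon\in(0,1]$, some $r=O(k\varepsilon^{-2})$ gives $\E_p\iota\le\varepsilon$. By \eqref{eq:key}, \eqref{eq:tilt} and \eqref{eq:cost},
\begin{equation}\label{eq:pinned}
 \log M_k^\mu\ge nb+(e-n)\bigl(\log(\sT/\sQ)+\mathcal D-\varepsilon\bigr)-O(k^2\varepsilon^{-2}),
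\end{equation}
and likewise for $M_k$. With Lemma~\ref{lem:b}, this proves (b).

For (a), the densities of $(\sigma,X,Z)$ under $p$ and $q$ are $W_\sigma(x,z)$ times $(1+\kappa(x,z))/\sT$ and $(1+\sigma d(z))/\sQ$, respectively. These two factors are bounded and differ by $C(x,z)+O(|d(x)|+\delta)$. Since $W_\sigma$ averages to $1$ over $\sigma$, \eqref{eq:hellinger} gives $\mathcal D\ge c\tau-O(\delta)$. Also $\mathcal D\ge0$ and $\log(\sT/\sQ)\ge\delta/2$. Therefore
\[
 \gamma_*:=\log(\sT/\sQ)+\mathcal D\ge c\theta^2 .
\]
Lemma~\ref{lem:b} gives $b\ge(k-1)\gamma_*$. Apply \eqref{eq:pinned} with $\varepsilon$ a small multiple of $\zeta^2$, and use $e+(k-2)n\ge(e+kn)/3$.
\end{proof}

From now on, $m$ is an integer exceeding a sufficiently large absolute constant, and $\zeta=m^{-60}$. Call $U$ \emph{$m$-balanced} if $\theta\le\zeta$ and $|\langle\mu,U\mu\rangle|\le\zeta$ for every probability density $\mu\le16^{m^2}$.

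If $U$ is not $m$-balanced, then $\theta\ge\zeta$ after reweighting all of $\Omega$ by some such $\mu$. Reweighting multiplies $M_k$ by at most $16^{m^2(n+k)}$. So Lemma~\ref{lem:far}(a) gives, for $k\ge2$,
\begin{equation}\label{eq:unbalanced}
 \log M_k\ge c(e+kn)m^{-120}-3m^2(n+k)-O(k^2m^{240}).
\end{equation}
If $U$ is $m$-balanced, then $\lambda\le m^{-30}$. Moreover, $|\langle\mu',U\mu\rangle|\le3\zeta$ for densities $\mu,\mu'\le16^{m^2}$, by polarization. Taking $\mu'$ uniform on $\{U\mu>3\zeta\}$ or on $\{U\mu<-3\zeta\}$, we see that for each such $\mu$,
\begin{equation}\label{eq:tail}
 |U\mu|\le3\zeta\quad\text{outside a set of measure at most }2\cdot16^{-m^2}.
\end{equation}

\begin{lem}[Dense bases]\label{lem:dense}
If $U$ is $m$-balanced, $2\le k\le m$ and $D\ge m^5$, then $M_k\ge1$.
\end{lem}
\begin{proof}
Let $C_0(x,y)=C(x,y)-d(x)d(y)$. This is a covariance kernel, so it is positive semidefinite and $|C_0|\le1$. The function $\nu(x)=\|C_0(x,\cdot)\|_2$ satisfies $\nu\le\lambda$ and $\|\nu\|_2=O(\theta)$. We have $C_0(x,\cdot)=2(U\mu-U1)$ for the density $\mu=1+(U(x,\cdot)-d(x))/2$. By \eqref{eq:tail}, $|C_0(x,\cdot)|\le12\zeta$ outside a set of measure $4\cdot16^{-m^2}$. Cauchy--Schwarz then gives, for every $x$,
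\begin{equation}\label{eq:Phi}
 \int\Phi(x,y)\,dy=O(\zeta\nu(x)),\qquad\text{where }\Phi=C_0^2(1+4|C_0|)^k .
\end{equation}

Put $g=1+\sigma d$, let $\chi$ be the indicator of $\{g\ge1/2\}$, and let $\omega=\chi g^{1-k}$. Note that $1-\chi\le4d^2$. In this proof, $q$ is the law of $(\sigma,A,X,Y)$ with density
\[
 \omega(x)\omega(y)w_A(x)w_A(y)/\sQ,
\]
and $p$ has the extra factor $W_\sigma(x,y)$ and the denominator $\sT$. Here $\sQ$ and $\sT$ now denote these two normalizing constants. Take $\Theta=(\sigma,A)$. Then $\iota=0$, so $\gamma\ge\log(\sT/\sQ)+\mathcal D$ by \eqref{eq:tilt}.

\emph{Step 1: the normalizing constants.} Write $G=g(x)g(y)$, so that $1+\kappa=G+C_0$. Integrating the numerator of $q$ over $A$ gives
\[
 Q_\sigma(x,y)=\chi(x)\chi(y)\,G\,(1+C_0/G)^k=\chi(x)\chi(y)(G+kC_0)+R_\sigma .
\]
Since $G\ge1/4$ on the support, Bernoulli's inequality and the binomial theorem give $0\le R_\sigma=O(k^2\Phi)$. We also have
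\[
 |R_1-R_{-1}|=O\bigl(k^3(|d(x)|+|d(y)|)\Phi\bigr).
\]
This is immediate if $|d(x)|$ or $|d(y)|$ exceeds $1/2$. Otherwise it follows by differentiating $\sum_{i\ge2}\binom kiC_0^iG^{1-i}$ in $G$.

We evaluate $\sT-\sQ=\frac12\int U(Q_1-Q_{-1})$ term by term. The functions $a_\sigma=\chi g$ satisfy $2d^2\le(a_1-a_{-1})d\le3d^2$ and $a_1+a_{-1}=2+O(d^2)$. So the term $G$ contributes
\[
 \tfrac12\langle a_1-a_{-1},U(a_1+a_{-1})\rangle=\langle a_1-a_{-1},d\rangle+O(\lambda\delta).
\]
The term $kC_0$ contributes $O(k\int d(x)^2|C_0(x,y)|)=O(k\lambda\delta)$. By \eqref{eq:Phi}, the term $R_\sigma$ contributes $O(k^3\zeta\theta^2)$. Hence
\begin{equation}\label{eq:TQ}
 2\delta-O(m^{-20}\theta^2)\le\sT-\sQ\le O(\theta^2).
\end{equation}
Furthermore, $\sQ=1+O(m^{-20})$. Since $C_0$ is positive semidefinite, $\sQ\ge\E(\int a_\sigma)^2\ge1-O(\delta)$. Thus $\log\sT\ge-O(\theta^2)$.

\emph{Step 2: $h$ and $b$.} Let $\ell=-\E_p\log\omega(X)=(k-1)\E_p\log g(X)$. The $p$-density of $(\sigma,X)$ is
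\[
 \sT^{-1}\int W_\sigma(x,y)Q_\sigma(x,y)\,dy=\sT^{-1}\chi(x)\bigl(1+O(|d(x)|+\theta+k\nu(x))\bigr).
\]
As $\chi\log g=\sigma d+O(d^2)$ and $\sigma$ has mean zero under the uniform measure, we get $\ell=O(k^2\theta^2)$. By the definition of $p$, $h=\log\sT+2\ell$. By \eqref{eq:gibbs} with $f=\omega(y)w_A(y)$,
\[
 h-b=\ent(\sigma,A,Y)+\E_p\log w_A(Y)\le\ell+\log\E\int\chi g\le\ell .
\]
So $h,b\ge-O(k^2\theta^2)$.

\emph{Step 3: $\gamma$.} Put
\[
 J(x,y)=\chi(x)\chi(y)(1+C_0/G)^{k-1}=1+(k-1)C+O\bigl(k|d(x)|+k|d(y)|+k^2\Phi\bigr).
\]
The densities of $(\sigma,X,Z_1)$ under $q$ and $p$ are $W_\sigma(x,z)\varphi/\sQ$ and $W_\sigma(x,z)(\varphi+\varphi')/\sT$, where
\[
 \varphi=\int J(x,y)W_\sigma(y,z)\,dy,\qquad \varphi'=\sigma\int U(x,y)J(x,y)W_\sigma(y,z)\,dy .
\]
Since $0\le J\le1+O(k|C_0|+k^2\Phi)$, we have $|\varphi'|\le\varphi=O(1)$. Let $u(x)=\int U(x,y)C(x,y)\,dy$. The function $\int U(x,y)C(x,y)U(y,z)\,dy$ has $L^2$-norm at most $\lambda\sqrt\tau$. It follows that $\varphi'=C(x,z)+(k-1)\sigma u(x)$, up to an error of $L^2$-norm $O(k\sqrt\delta+m^{-20}\theta)$. Moreover,
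\[
 \E\int W_\sigma(x,z)\bigl(C(x,z)+(k-1)\sigma u(x)\bigr)^2=\tau+(k^2-1)\|u\|_2^2\ge\tau .
\]
By \eqref{eq:hellinger} and \eqref{eq:TQ},
\[
 \mathcal D\ge c\,\E\int W_\sigma\varphi'^2-O(\theta^4)\ge c\tau-O(k^2\delta).
\]
Also $\mathcal D\ge0$, and $\log(\sT/\sQ)\ge\delta-O(m^{-20}\theta^2)$. Keeping only a small multiple of $k^{-2}\mathcal D$, we obtain $\gamma\ge c\theta^2/k^2$.

Now \eqref{eq:form2} is at least $n\theta^2\bigl(c(D-1)k^{-2}-O(k^2)\bigr)\ge0$.
\end{proof}

For sparse bases we keep track of unusually large common neighbourhoods. Sample $\sigma$ and $A=(z_1,\dots,z_k)$ from the product measure, and write $S=S(A)$ and $\Gamma=\sigma\langle w_A,Uw_A\rangle$. Define
\begin{gather*}
 \mathcal E=\{\kappa(z_1,z_2)>1/m\},\qquad \mathcal F=\{S>1+1/m\text{ and }|\Gamma|\le m^{-3}S^2\},\\
 \pi=\Prob(\mathcal E)+\Prob(\mathcal F),\qquad \eta=\theta^2+4^{m^2}\pi .
\end{gather*}
Use Taylor's theorem where $\kappa\le1/m$, and $\kappa\le3$ elsewhere. This gives, in each colour,
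\begin{equation}\label{eq:taylor}
 \int\bigl|(1+\kappa)^i-1-i\kappa\bigr|=O(m^2\eta)\qquad(0\le i\le m).
\end{equation}

\begin{lem}[Sparse bases]\label{lem:sparse}
Let $2\le k\le m$, $D\le m$, $n\ge m^{13}$ and $\lambda\le m^{-30}$. Then $M_k\ge1$. If moreover $\pi\le8^{-m^2}$, then for every $s\in[0,1]$,
\begin{equation}\label{eq:surplus}
 \E\bigl[t(H^{+k},W_\sigma)\exp(-se\sigma\bar d)\bigr]\ge\exp(nm^4\eta).
\end{equation}
\end{lem}
\begin{proof}
The Sidorenko property and Bernoulli's inequality give
\begin{equation}\label{eq:link}
 t(H;w_A)\ge S^n(1+\Gamma/S^2)^e\ge(S^2+2D\Gamma)_+^{n/2}.
\end{equation}
On $\mathcal F$ this is at least $\exp(n/(4m))$. Put $w=w_{(z_1,z_2)}$ and $\kappa_0=\kappa(z_1,z_2)$. The expectation of $t(H;w_A)$ given $(\sigma,z_1,z_2)$ is $(1+\kappa_0)^nM_{k-2}^\mu$, where $\mu=w/(1+\kappa_0)$. On $\mathcal E$ this is also at least $\exp(n/(4m))$, by Lemma~\ref{lem:far}(b) with $\varepsilon=m^{-3}$. So $M_k\ge\frac\pi2\exp(n/(4m))$, which is at least $1$ if $\pi>8^{-m^2}$.

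It remains to prove \eqref{eq:surplus}, whose case $s=0$ gives $M_k\ge1$. Assume $\pi\le8^{-m^2}$, so that $\eta=O(m^{-60})$. Let
\[
 V=(S^2+2D\Gamma)\exp(-2sD\sigma\bar d),\qquad L=m^{12}.
\]
It suffices to show that
\begin{equation}\label{eq:goal}
 \E V_+^L\ge1+Lm^5\eta .
\end{equation}
Indeed, by \eqref{eq:link} the left-hand side of \eqref{eq:surplus} is at least $(\E V_+^L)^{n/(2L)}$, and $Lm^5\eta\le1$.

We have $S^2+2D\Gamma=\int(1+2D\sigma U(x,y))w_A(x)w_A(y)$. By \eqref{eq:taylor}, its expectation given $\sigma$ is
\[
 \int(1+2D\sigma U)(1+\kappa)^k=1+\sigma\Bigl(2(D+k)\bar d+2kD\int UC\Bigr)+O(m^3\eta).
\]
Since $|\int UC|\le\sqrt\tau$, the coefficient of $\sigma$ is $O(m^2\theta)$. Hence $\E V=1+O(m^3\eta)$. Similarly, the expectation of $S^2+2D\Gamma$ given $(\sigma,z_1,z_2)$ is
\begin{equation}\label{eq:conditional}
 (1+\kappa_0)^2+2D\sigma\langle w,Uw\rangle+(k-2)\int(1+2D\sigma U)\kappa\,(w\otimes w)+O(m^3\eta).
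\end{equation}
Define $f$ by $\overline V:=\E[V\mid\sigma,z_1,z_2]=(1+\kappa_0)^2+2f$. Then $\|f\|_\infty=O(m^2\lambda+m^3\eta)$, and $\E V_+^L\ge\E\overline V_+^L$ by Jensen's inequality.

\emph{Case 1: $4^{m^2}\pi>\theta^2$.} We have $\overline V\ge1+1/m$ on $\mathcal E$ and $V\ge1+1/m$ on $\mathcal F$. Using whichever event is more likely,
\[
 \E V_+^L\ge1-O(Lm^3\eta)+\tfrac\pi2\,\psi_L(1/m).
\]
Since $\psi_L(1/m)\ge\exp(m^{10})$ and $\eta\le2\cdot4^{m^2}\pi$, this proves \eqref{eq:goal}.

\emph{Case 2: $4^{m^2}\pi\le\theta^2$.} Now $\eta\le2\theta^2$. We check that $f$ satisfies the hypotheses of Lemma~\ref{lem:moments} with $B=O(m^3)$ and $a=(1-s)D+k-2$.

First, $\sigma\langle w,Uw\rangle$ is the sum of $\sigma^{e(F)}t_F(z_1,z_2)$ over the $16$ graphs $F$ with exactly two free vertices, these being adjacent and the roots non-adjacent. By Lemma~\ref{lem:rooted}(b), its part even in $\sigma$ has $L^2$-norm $O(\lambda\theta)$. Its odd part is $\sigma\bar d$, up to $O(\sqrt\tau+\lambda\theta)$ in $L^2$.

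Second, each of the $15$ terms of $w\otimes w-1$ contains a factor $U(x,z_i)$ or $U(y,z_i)$. Fixing the other two variables shows that $\int\phi\,(w\otimes w-1)$ has norm at most $15\lambda\|\phi\|_2$ in $L^2(dz_1dz_2)$, for every function $\phi(x,y)$. So the third term of \eqref{eq:conditional} is $2(k-2)\sigma(\bar d+D\int UC)$, up to $O(m^2\lambda\theta)$ in $L^2$.

Finally, \eqref{eq:conditional} is within $O(m^2\theta)$ of $1$ in $L^2$. The exponential factor in $V$ therefore adds $-2sD\sigma\bar d$, up to $O(m^3\theta^2)$ in $L^2$. As $\theta\le2\lambda$, the hypotheses hold.

Put $y=\kappa_0+f$. Then $\overline V=1+2y+\kappa_0^2$, so $\E y=O(m^3\theta^2)$. Since $LB^5\lambda=O(m^{-3})$ and $\psi_L(2y)\ge\psi_L(y)$, Lemma~\ref{lem:moments} gives
\[
 \E V_+^L\ge\E(1+2y)_+^L\ge1-O(Lm^3\theta^2)+cLm^6\theta^2 .
\]
This proves \eqref{eq:goal}.
\end{proof}

The surplus in \eqref{eq:surplus} allows us to pass to arbitrarily many apices.

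\begin{lem}\label{lem:allk}
If $U$ is $m$-balanced, $\Delta(H)\le m$ and $n\ge m^{13}$, then $M_k\ge1$ for every $k\ge m$.
\end{lem}
\begin{proof}
Define $S,\mathcal E,\mathcal F,\pi,\eta$ using $m$ apices. If $S\ge1$, then $w_A/S\le2^m$, so balance gives $\mathcal F=\{S>1+1/m\}$.

Let $S_i=S(z_1,\dots,z_i)$, with $S_0=1$. If $S_i<2^{-m}$, then all later terms are at most $1$. Otherwise \eqref{eq:tail} gives $S_{i+1}\le(1+3\zeta)S_i$, except with conditional probability $2\cdot16^{-m^2}$. Since $(1+3\zeta)^m\le1+1/m$, we obtain $\pi\le4m16^{-m^2}\le8^{-m^2}$. So \eqref{eq:surplus} holds with $m$ apices.

We next bound $t(H,W_\sigma)$ from above. Finner's inequality~\cite{F92} states that $\int\prod f_i\le\prod\|f_i\|_m$ for nonnegative functions on a product of probability spaces, provided that each coordinate occurs in at most $m$ of them. Integrate out one class of a bipartition of $H$. A vertex of degree $i$ in this class produces a factor whose $m$-norm is $t(K_{m,i},W_\sigma)^{1/m}$. By Jensen's inequality, this is at most $t(K_{m,m},W_\sigma)^{i/m^2}$. Hence
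\[
 t(H,W_\sigma)\le t(K_{m,m},W_\sigma)^{e/m^2}=\E[S^m\mid\sigma]^{e/m^2}.
\]
By \eqref{eq:taylor}, $\E[S^2\mid\sigma]=1+2m\sigma\bar d+O(m^2\eta)$. By Bernoulli's inequality, $\E[S\mid\sigma]\ge1+m\sigma\bar d$. Together these give
\[
 \E[(S-1)^2\mid\sigma]=O(m^2\eta),\qquad \E[S-1\mid\sigma]=m\sigma\bar d+O(m^2\eta).
\]
Since $S^m\le1+m(S-1)+O(m^2(S-1)^2)+2^{m^2}\mathbf 1_{\mathcal F}$, we get $\E[S^m\mid\sigma]\le1+m^2\sigma\bar d+O(m^4\eta)$. As $e\le mn$,
\[
 t(H,W_\sigma)\le\exp\bigl(e\sigma\bar d+O(nm^3\eta)\bigr).
\]
Put $s=1-m/k$. Jensen's inequality, log-convexity in each colour and \eqref{eq:surplus} now yield
\[
 M_k^{m/k}\ge\E\bigl[t(H^{+m},W_\sigma)\,t(H,W_\sigma)^{-s}\bigr]\ge\exp\bigl(nm^4\eta-O(nm^3\eta)\bigr)\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that we may assume $k\ge2$ and $e\ge n$, so $\min\{k,\Delta(H)\}\ge2$. Let $m$ be the larger of $\min\{k,\Delta(H)\}$ and a sufficiently large absolute constant, and let $m_1=m^{123}$. For a suitable absolute $\alpha$, the hypothesis gives $n\ge m_1^{363}$.

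Suppose that $k,D\le m_1$. If $\theta\ge m_1^{-60}$, then Lemma~\ref{lem:far}(a) gives $\log M_k\ge cnm_1^{-120}-O(m_1^{242})\ge0$. Otherwise $\lambda\le m_1^{-30}$, and Lemma~\ref{lem:sparse} applies with $m_1$ in place of $m$.

Suppose that $D>m_1$. Then $\Delta(H)>m$, so $k\le m$. If $U$ is $m$-balanced, apply Lemma~\ref{lem:dense}. If not, \eqref{eq:unbalanced} gives $\log M_k\ge cnm^3-O(nm^2)\ge0$.

Finally, suppose that $k>m_1$. Then $\Delta(H)\le m$. If $U$ is $m$-balanced, apply Lemma~\ref{lem:allk}. If not, \eqref{eq:unbalanced} with $m_1$ apices gives $\log M_{m_1}\ge cnm^3-O(nm^2)\ge e$. Thus $M_{m_1}\ge\max\{1,M_0\}$, and \eqref{eq:convex} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

Call a red/blue colouring of $K_N$ \emph{$\varepsilon$-quasirandom} if any two disjoint vertex sets $P,Q$ are joined by $|P||Q|/2\pm\varepsilon N^2$ blue edges. We use the following result on books.

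\begin{thm}[Conlon, Fox and Wigderson~\cite{CFW}]\label{thm:CFW}
For every $n\ge2$ and $0<\varepsilon<1/2$, there is $\beta>0$ such that the following holds for large $N$. Every colouring of $K_N$ that is not $\varepsilon$-quasirandom has a monochromatic $K_n$ with at least $(2^{-n}+\beta)N$ common neighbours in its colour.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $H$ contains a triangle, then $H^{+k}$ contains $K_4$ and is not common~\cite{JST96}. If $n\le2$, then $H^{+k}$ is complete bipartite or is covered by Theorem~\ref{thm:few}. So let $H$ be triangle-free with $n\ge3$. In this proof, all constants may depend on $H$.

\emph{Colourings close to random.} Choose two non-adjacent vertices of $H$ as roots, with variables $x_1,x_2$, and write $\kappa=\kappa(x_1,x_2)$. Integrating over the other vertices of $H$, define functions of $(\sigma,x_1,x_2)$ by
\[
 \rho=\int\Lambda(\mathbf x),\qquad f=\int\Lambda(\mathbf x)\bigl(S(\mathbf x)-1-\kappa\bigr).
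\]
The graph $H^{+1}$ is $K_4$-free. Expanding in $U$ and applying Lemma~\ref{lem:rooted}(a), we find that $\|\rho-1\|_2=O(\theta)$ and that $M_0,M_1=1+O(\theta^2)$.

The function $f$ is the sum of $\sigma^{e(F)}t_F$ over the spanning subgraphs $F$ of $H^{+1}$ in which the apex has a free neighbour. By Lemma~\ref{lem:rooted}(b), it satisfies the hypotheses of Lemma~\ref{lem:moments} with $a=n-2$ and $B=O(1)$. Let $L$ be large, and suppose that $\lambda$ is sufficiently small in terms of $L$ and $H$. Then $y=\kappa+f$ satisfies $\E\psi_L(y)\ge cL^2\theta^2$.

Put $y'=\kappa+f/\rho$, so that $\int\Lambda S=\rho(1+y')$. By Jensen's inequality,
\begin{equation}\label{eq:local}
 M_L\ge\E\rho(1+y')^L=M_0+L(M_1-M_0)+\E\rho\,\psi_L(y').
\end{equation}
We compare $y'$ with $y$ on $\mathcal G=\{\kappa\ge-1/2\}$. The complement of $\mathcal G$ has probability $O(\theta^2)$, and $\psi_L(y)\le2L$ there.

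Deleting from $\Lambda$ the edges between free vertices changes $\rho$ by $O(\lambda)$. What remains is a product of factors $1+\kappa$ and $1+\sigma d(x_i)$. Since $1+\kappa\le2(1+\sigma d(x_i))$, each factor is at least $1/4$ on $\mathcal G$. Hence, on $\mathcal G$, we have $\rho\ge c$ and $|y'-y|=O(\lambda|\rho-1|)$, and so
\[
 |\psi_L(y')-\psi_L(y)|=O_L\bigl((|\kappa|+|f|)\,\lambda\,|\rho-1|\bigr).
\]
By Cauchy--Schwarz,
\[
 \E\rho\,\psi_L(y')\ge c\,\E[\psi_L(y')\mathbf 1_{\mathcal G}]\ge\bigl(cL^2-O(L)-O_L(\lambda)\bigr)\theta^2 .
\]
Choose $L$ large and then $\theta_0>0$ small, recalling that $\lambda\le\sqrt\theta$. For $\theta\le\theta_0$, \eqref{eq:local} gives $M_L\ge\max\{1,M_0\}$. By \eqref{eq:convex}, $M_k\ge1$ for all $k\ge L$.

\emph{Colourings far from random.} Let $W$ be any graphon with $\theta\ge\theta_0$. Sample $N$ independent points, and colour each pair $xy$ red with probability $W(x,y)$. For some fixed $\varepsilon>0$, with high probability this colouring is not $\varepsilon$-quasirandom. By Hoeffding's inequality and a union bound, with high probability every $n$-set $\mathbf x$ has $(2^{-n}S(\mathbf x)+o(1))N$ common neighbours in each colour. By Theorem~\ref{thm:CFW}, some monochromatic $K_n$ then has $S(\mathbf x)>1$ in its colour.

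It follows that $\{(\sigma,\mathbf x):\Lambda(\mathbf x)>0,\ S(\mathbf x)>1\}$ has positive measure. Hence $M_k(W)\to\infty$ as $k\to\infty$. The sets $\{W:M_k(W)>2^e\}$ are open in the cut distance, and they increase with $k$ by \eqref{eq:convex}. They cover $\{W:\theta\ge\theta_0\}$, which is compact~\cite{L12}. So this set lies in each of them once $k$ is large.
\end{proof}

\begin{rem}
Conjecture~\ref{conj} is not settled in full. For instance, our theorems do not decide whether $K_{r,r,r}$ is common for $r\ge3$. We have not tried to optimize $\alpha$, and the compactness argument gives no explicit threshold in Theorem~\ref{thm:large}.
\end{rem}

\begin{rem}
The first case in the proof of Theorem~\ref{thm:main} involves only the average degree. The maximum degree is needed in Lemma~\ref{lem:allk}, to bound $t(H,W_\sigma)$ from above. We do not know whether it can be replaced by the average degree in the theorem.
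\end{rem}

\section*{AI Declaration}
The results and the text of this paper were produced by an AI system. The ideas taken from earlier work are credited where they are used.

\end{document}
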